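# Exact moderate deviations for the range of a random walk in dimensions four and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_n$ be the number of sites visited by an $n$-step simple random walk on $\mathbb Z^d$, $d\ge4$. We find the logarithmic asymptotics of both tails of $R_n-\mathbb ER_n$, with exact constants, for all deviations $\sqrt n\ll\zeta\ll n$. The lower tail has a first-order transition at an explicit multiple of $n^{d/(d+2)}$. Beyond that scale we identify the density profile of the conditioned range. In dimension four it is the square of the extremal function of Sobolev's inequality. This sharpens the main results of Asselah and Schapira and answers their question about dimension four.

## 1. Introduction

Let $(S_t)$ be simple random walk on $\mathbb Z^d$, $d\ge4$. Write $\mathcal R[s,t]=\{S_s,\dots,S_t\}$, $R_n=|\mathcal R[0,n]|$ and $\overline X=X-\mathbb EX$. Let $\gamma$ be the probability of never returning to the origin. We use two classical facts [DE, JO, JP]:
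$$\mathbb ER_n-\mathbb ER_{n-1}\downarrow\gamma,\qquad \sigma_n^2:=\operatorname{Var}(R_n)/n\to\sigma^2\in(0,\infty).$$
Throughout, $\alpha=1-2/d$, and $\zeta=\zeta_n$ satisfies $\zeta/\sqrt n\to\infty$ and $\zeta/n\to0$.

### Previous results

To our knowledge, the best results in this range are those of Asselah and Schapira [AS], which we quote from the arXiv version.

* For $d\ge5$ and $n^{d/(d+2)}(\log n)^{2d/(d^2-4)}\le\zeta\le\varepsilon n$, they prove $c\zeta^\alpha\le-\log\mathbb P(\overline R_n\le-\zeta)\le C\zeta^\alpha$.
* For $d\ge5$ and $\zeta\ll n^{d/(d+2)}(\log n)^{-(d-2)/(d+2)}$, they prove that both tails are Gaussian.
* For $d=4$ and $n^{2/3}\log n\le\zeta\le\varepsilon n$, they state $c\sqrt\zeta/\log(n/\zeta)\le-\log\mathbb P(\overline R_n\le-\zeta)\le C\sqrt\zeta$. They leave open the removal of the logarithm and the description of the optimal scenario.

For downward deviations of order $n$, the exact rate is due to van den Berg, Bolthausen and den Hollander [BBH] for the Wiener sausage, and to Phetpradap [Ph] for the walk. Erhard and Poisat [EP] describe a skeleton occupation measure of the walk conditioned on $R_n\le un$, for almost every $u<2\gamma/d$. For $d\le3$, which we do not treat, see [Ch].

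### New results

Let $F(u)=u-1+e^{-u}$ and $2^*=2d/(d-2)$. Let $\dot H^1$ be the completion of $C_c^\infty(\mathbb R^d)$ for the norm $\|\nabla\phi\|_2$. Put
$$\nu_d=\inf\Big\{\|\nabla\phi\|_2^2:\ \phi\in\dot H^1,\ \int F(\phi^2)=1\Big\},\qquad K=\frac{\nu_d}{2d\gamma}.\tag{1}$$
This variational problem comes from [BBH]. We have
$$\Big|\frac{d}{dt}F(t^2)\Big|\le2\min(|t|,|t|^3)\le2|t|^{2^*-1}.\tag{2}$$
By Sobolev's inequality, $\int F(\phi^2)$ is therefore continuous on $\dot H^1$, and $\nu_d>0$. By scaling,
$$\|\nabla\phi\|_2^2\ge\nu_d\Big(\int F(\phi^2)\Big)^\alpha\qquad(\phi\in\dot H^1).\tag{3}$$

For $d=4$ the constant is explicit. The sharp Sobolev inequality [Ta] is $\|\nabla\phi\|_2^2\ge\frac{8\pi}{\sqrt6}\|\phi\|_4^2$, with equality for
$$\Theta(x)=\Big(\frac{2\sqrt3}{\pi}\Big)^{1/2}\frac1{1+|x|^2},\qquad\int\Theta^4=2.$$
Using $F(u)\le u^2/2$, and testing with $\rho^{-1}\Theta(\cdot/\rho)$ as $\rho\to\infty$, gives $\nu_4=8\pi/\sqrt3$. Thus $K=\pi/(\sqrt3\,\gamma)$ when $d=4$.

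**Theorem 1.** *Let $d\ge4$ and $\sqrt n\ll\zeta\ll n$. Then*
$$-\log\mathbb P(\overline R_n\le-\zeta)\sim J_n(\zeta):=\min_{0\le y\le\zeta}\Big\{\frac{(\zeta-y)^2}{2\sigma^2n}+Ky^{1-2/d}\Big\},\tag{4}$$
$$-\log\mathbb P(\overline R_n\ge\zeta)\sim\frac{\zeta^2}{2\sigma^2n}.\tag{5}$$

**Corollary 2.** *Let $x_c=\frac{d+2}4\big(4\sigma^2K/d\big)^{d/(d+2)}$, and suppose that $\zeta/n^{d/(d+2)}\to x\in[0,\infty]$. Then*
$$-\log\mathbb P(\overline R_n\le-\zeta)\sim\begin{cases}\zeta^2/(2\sigma^2n),&x\le x_c,\\ J_1(x)\,n^{(d-2)/(d+2)},&x_c<x<\infty,\\ K\zeta^{1-2/d},&x=\infty.\end{cases}$$
*In the second case $J_1(x)<x^2/(2\sigma^2)$. For $d=4$, the third case reads $\frac{\pi}{\sqrt3\,\gamma}\sqrt\zeta$.*

*Proof.* We have $J_n(xn^{d/(d+2)})=n^{(d-2)/(d+2)}J_1(x)$. The value $y=0$ is optimal in $J_1(x)$ exactly when $x\le y/2+\sigma^2Ky^{-2/d}$ for all $y\in(0,x]$. On $(0,\infty)$ the right side has minimum $x_c$, attained at $y=4x_c/(d+2)$. Hence $y=0$ is optimal exactly when $x\le x_c$, and at $x_c$ the optimal fraction $y/x$ jumps from $0$ to $4/(d+2)$. As $x\to\infty$, the bound $J_1(x)\le Kx^\alpha$ forces $y/x\to1$. ∎

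To describe the conditioned range, define $\|\mu\|_*=\sup_g|\int g\,d\mu|$ for a signed measure $\mu$ on $\mathbb R^d$. The supremum is over $1$-Lipschitz functions $g$ supported in a ball of radius one, with arbitrary centre.

**Theorem 3.** *Suppose $n^{d/(d+2)}\ll\zeta\ll n$. Conditionally on $\{\overline R_n\le-\zeta\}$, the following limits hold in probability.*

*(a) If $d\ge5$ and $\Sigma$ is the set of minimisers in (1), then*
$$\inf_{\Phi\in\Sigma}\Big\|\frac1\zeta\sum_{x\in\mathcal R[0,n]}\delta_{x/\zeta^{1/d}}-\big(1-e^{-\Phi(x)^2}\big)dx\Big\|_*\to0.$$

*(b) If $d=4$, then for every $A\ge1$,*
$$\inf_{z\in\mathbb R^4,\ r\ge A\zeta^{1/4}}\Big\|\frac1{r^2\sqrt\zeta}\sum_{x\in\mathcal R[0,n]}\delta_{(x-z)/r}-\frac{2\sqrt3}{\pi}\frac{dx}{(1+|x|^2)^2}\Big\|_*\to0.$$

So in dimension four the walk folds with an explicit shape, on a scale $r\gg\zeta^{1/4}$, at the vanishing density $\sqrt\zeta/r^2$. We do not determine the law of $r$, nor whether (1) has a unique positive minimiser up to translation when $d\ge5$.

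### Method

The main difficulty is the upper bound on the probability in (4). The time horizon is much longer than $\zeta$, and for $d=4$ the limiting problem is scale invariant. We cut time into few *epochs* and space into few *cells*, both depending on the path. Intersections within an epoch are negligible. Intersections between epochs are governed by so few integers that a union bound over their values is affordable. A deterministic inequality then produces $F$. This last part of the argument also works after an exponential tilt of the local fluctuations, which is why the two costs in (4) add.

Several ingredients are classical: Le Gall's dyadic decomposition of the range, Khas'minskii's bound, the Donsker–Varadhan duality between potentials and Dirichlet forms, and adaptive dyadic partitions in the style of Birman and Solomyak. Using a density threshold that depends on the scale is inspired by [AS]. The strategy behind the lower bound is that of [BBH].

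**Notation.** $P$ is the transition operator, $G=\sum_{t\ge0}P^t$, and
$$\mathcal E(f)=\langle f,(1-P)f\rangle=\frac1{2d}\sum_{\text{edges }\{x,y\}}(f(x)-f(y))^2.$$
We use the standard bounds $\mathbb P(S_t=x)\le C(1+t)^{-d/2}$ and $G(0,x)\le C(1+|x|)^{2-d}$ [LL]. Constants $c,C$ may depend on fixed parameters such as $\delta$ and $m$ below, but not on $n$. The limit $n\to\infty$ is always taken first, and $n$ is assumed large.

## 2. The Gaussian part

Fix an odd integer $m\ge3$ and a sequence $\lambda=\lambda_n\in[n^{-1/2},\zeta/n]$. Choose $T=m2^\ell\in[\lambda^{-3/2},2\lambda^{-3/2})$, and put
$$M=\lceil n/T\rceil\le2n\lambda^{3/2},\qquad t_i=iT\wedge n,\qquad W_i=\mathcal R[t_i,t_{i+1}].$$
Define
$$U=\sum_{0\le i<n/m}|\mathcal R[im,(i+1)m]|,\qquad\Delta=U-\sum_{i<M}|W_i|,\qquad D=\sum_{i<M}|W_i|-R_n\ge0.$$
Then
$$\overline R_n=\overline U-\overline\Delta-D+\mathbb ED.\tag{6}$$

Let $\mathbb P^\mu$ be the law under which the successive $m$-step pieces of the path are i.i.d., each with density $e^{\mu R_m}/\mathbb Ee^{\mu R_m}$. Bars always denote centring under $\mathbb P$. For an event $\mathcal B$ depending on the first $m\lceil n/m\rceil$ steps,
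$$\mathbb P(\mathcal B)=\mathbb E[e^{\mu\overline U}]\ \mathbb E^\mu[e^{-\mu\overline U};\mathcal B].\tag{7}$$
Since $U$ is a sum of bounded i.i.d. variables, for $\mu=\mu_n\to0$ we have
$$\log\mathbb Ee^{\mu\overline U}=(1+o(1))\tfrac12\sigma_m^2\mu^2n,\qquad\mathbb E^\mu\overline U=(1+o(1))\sigma_m^2\mu n,\qquad\operatorname{Var}^\mu U=O(n).\tag{8}$$
In particular, for $0\le x\le\zeta$ and $\mu=\pm x/(\sigma_m^2n)$,
$$\mathbb P(\pm\overline U\ge x,\ \mathcal B)\le\exp\Big(-(1+o(1))\frac{x^2}{2\sigma_m^2n}\Big)\,\mathbb P^\mu(\mathcal B).\tag{9}$$

**Lemma 4.** *(a) If $\mu_n\to0$, then $\mathbb E^\mu D=o(\zeta)$.*

*(b) Given $\delta,A>0$, for every sufficiently large $m$ we have $\mathbb P(|\overline\Delta|>\delta\zeta)\le e^{-A\lambda\zeta}$ for large $n$.*

*Proof.* (a) For small $\mu$, the law of $S_m$ under $\mathbb P^\mu$ is at least one half of its law under $\mathbb P$. Its characteristic function thus has modulus at most $\frac12+\frac12|\hat p|^m$, where $\hat p(\xi)=\frac1d\sum_i\cos\xi_i$. The increment $S_t-S_s$ contains at least $(t-s)/m-2$ complete pieces. Fourier inversion therefore gives $\mathbb P^\mu(S_s=S_t)\le C(1+t-s)^{-2}$. Since $D=\sum_{1\le i<M}|W_i\cap\mathcal R[0,t_i]|$,
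$$\mathbb E^\mu D\le CM\log T\le C\zeta\lambda^{1/2}\log(1/\lambda)=o(\zeta).$$

(b) In this part, constants do not depend on $m$. Let $X$ count the common sites of two independent walks from $0$, each of length at most $t$, where $t\ge3$. Put $G_t=\sum_{s\le t}P^s$. Ordering the visits to $k$ given sites and applying Cauchy–Schwarz gives
$$\mathbb EX^k\le(k!)^2\Big(\sum_xG_t(0,x)^2\Big)^k\le(k!)^2(C\log t)^k.$$
Hence $\mathbb E\exp(2c\sqrt{X/\log t})\le2$ for some $c>0$. As $X\le t+1$, it follows that
$$\log\mathbb Ee^{s\overline X}\le s^2\,\mathbb E[X^2e^{|s|X}]\le Cs^2\log^2t\qquad\text{if }|s|\le c\big((t+1)\log t\big)^{-1/2}.\tag{10}$$

Let $U_t=\sum_{0\le i<n/t}|\mathcal R[it,(i+1)t\wedge n]|$. By inclusion–exclusion and time reversal, $U_t-U_{2t}$ is a sum of at most $n/t$ independent variables of the type $X$. Moreover,
$$\Delta=(U-U_m)+\sum_{0\le l<\ell}(U_{m2^l}-U_{m2^{l+1}}),\qquad0\le U-U_m\le m.$$
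Put $\kappa=(A+2)/\delta$ and apply Hölder's inequality with exponents $2(l+1)^2$, whose reciprocals sum to less than one. Estimate (10) applies because $\lambda\ell^2\sqrt{T\log T}\to0$. We obtain
$$\log\mathbb Ee^{\pm\kappa\lambda\overline\Delta}\le\kappa\lambda m+\varepsilon_m\kappa^2\lambda^2n,\qquad\varepsilon_m=C\sum_{l\ge0}\frac{(l+1)^2\log^2(m2^l)}{m2^l}.$$
For large $m$, $\varepsilon_m\kappa^2\le1$. Since $\lambda^2n\le\lambda\zeta$ and $\lambda\zeta\to\infty$, Markov's inequality finishes the proof. ∎

**Proposition 5.** *Relation (5) holds, and $\log\mathbb P(\overline R_n\le-\zeta)\ge-(1+o(1))\zeta^2/(2\sigma^2n)$.*

*Proof.* Take $\lambda=\zeta/n$, fix a small $\delta>0$, and take $m$ large. By Lemma 4(b), the event $\{|\overline\Delta|>\delta\zeta\}$ is negligible compared with the bounds below. Outside it, $\overline R_n\ge\zeta$ implies $\overline U\ge(1-2\delta)\zeta$, by (6) and Lemma 4(a). So (9) gives
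$$\log\mathbb P(\overline R_n\ge\zeta)\le-\big((1-2\delta)^2+o(1)\big)\frac{\zeta^2}{2\sigma_m^2n}.$$
For the lower bounds take $\mu=\pm(1+3\delta)\zeta/(\sigma_m^2n)$. By (8) and Lemma 4(a), the event
$$\mathcal B=\{(1+2\delta)\zeta\le\pm\overline U\le(1+4\delta)\zeta,\ |\overline D|\le\delta\zeta\}$$
has $\mathbb P^\mu$-probability tending to one. By (7),
$$\log\mathbb P(\mathcal B)\ge-\big((1+3\delta)(1+5\delta)+o(1)\big)\frac{\zeta^2}{2\sigma_m^2n}.$$
On $\mathcal B\cap\{|\overline\Delta|\le\delta\zeta\}$ we have $\pm\overline R_n\ge\zeta$. Let $m\to\infty$, then $\delta\to0$. ∎

## 3. The lower bound on the lower tail

**Proposition 6.** *For every $K'>K$ there is $C$ such that, for all large $y$, some $t\le Cy$ satisfies $\mathbb P(R_t\le\gamma t-y)\ge e^{-K'y^\alpha}$.*

*Proof.* Fix a small $\varepsilon>0$. Let $\phi_0(x)=\prod_i\sin(\pi x_i)$ on $[0,1]^d$, extended by zero. By scaling and density there is $\phi=\phi_1+\varepsilon'\phi_0$, with $\varepsilon'>0$ and $0\le\phi_1\in C_c^\infty((0,1)^d)$, such that
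$$\|\nabla\phi\|_2^2\le(1+\varepsilon)\nu_d\,y_0^\alpha,\qquad y_0:=\int F(\phi^2).$$
For an integer $L\to\infty$, let $f=\phi(\cdot/L)$, $f_0=\phi_0(\cdot/L)$ and $\Omega=\{1,\dots,L-1\}^d$. Let $\mathbb Q$ be the law of the stationary reversible chain on $\Omega$ with
$$q(x,x')=\frac{P(x,x')f(x')}{Pf(x)},\qquad\varpi(x)=\frac{f(x)Pf(x)}{\langle f,Pf\rangle}.$$
Choose an even integer $t=\langle f,Pf\rangle/\gamma+O(1)$. Then $\gamma t\sim L^d\int\phi^2$.

*The likelihood ratio.* On $t$-step paths in $\Omega$, the density of $\mathbb Q$ with respect to the walk started from $\varpi$ is
$$\frac{f(S_t)}{f(S_0)}\exp\sum_{s<t}g(S_s),\qquad g=\log\frac f{Pf}.$$
The prefactor is at most $CL^d$. We have $|g|\le CL^{-2}$, because $Pf_0=\cos(\pi/L)f_0$ on $\Omega$ and $\phi_1$ is smooth with compact support in the open cube. Using $\log u\le u-1$,
$$\mathbb E_{\mathbb Q}\sum_{s<t}g(S_s)\le\frac{t\,\mathcal E(f)}{\langle f,Pf\rangle}=(1+o(1))L^{d-2}\frac{\|\nabla\phi\|_2^2}{2d\gamma}.$$
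The chain built from $f_0$ has eigenvalues $\frac1d\sum_i\cos(\pi k_i/L)/\cos(\pi/L)$, with $1\le k_i<L$. Its gap between the top two eigenvalues is at least $cL^{-2}$. Since $f\asymp f_0$, the two chains have comparable Dirichlet forms and stationary laws, so the gap of $q$ is also at least $cL^{-2}$. By the spectral theorem,
$$\operatorname{Var}_{\mathbb Q}\sum_{s<t}g(S_s)\le CtL^2\|g\|_\infty^2=O(L^{d-2}).$$
Thus, with $\mathbb Q$-probability tending to one, the density is at most $\exp\big((1+2\varepsilon)K(y_0L^d)^\alpha\big)$.

*The range under $\mathbb Q$.* Let $\chi:\mathbb Z^d\to[0,1]$ have finite support, with $\chi(0)=1$. For $x\in\Omega$, put $w=1-\chi(\cdot-x)$ and let $q_x$ be $q$ killed at $x$. Since $t$ is even and $w(x)=0$, Jensen's inequality for the spectral measure gives
$$\mathbb Q(x\notin\mathcal R[0,t])\ge\langle w,q_x^tw\rangle_\varpi\ge\|w\|_\varpi^2\Big(1-\frac{\langle w,(1-q)w\rangle_\varpi}{\|w\|_\varpi^2}\Big)^t.$$
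Uniformly in $x$,
$$\|w\|_\varpi^2\to1,\qquad\langle w,(1-q)w\rangle_\varpi=\frac{(f(x)^2+o(1))\,\mathcal E(\chi)}{\langle f,Pf\rangle}.$$
The lower bound therefore equals $\exp(-f(x)^2\mathcal E(\chi)/\gamma)+o(1)$. By Dirichlet's principle, $\inf_\chi\mathcal E(\chi)=\gamma$. Summing over $x$,
$$\mathbb E_{\mathbb Q}R_t\le L^d\Big(\int(1-e^{-\phi^2})+o(1)\Big)=\gamma t-(y_0+o(1))L^d.$$
By Markov's inequality, $\mathbb Q(R_t\le\gamma t-(1-\varepsilon)y_0L^d)\ge c$. This event is translation invariant, so the bound on the density gives
$$\mathbb P\big(R_t\le\gamma t-(1-\varepsilon)y_0L^d\big)\ge\tfrac c2\exp\big(-(1+2\varepsilon)K(y_0L^d)^\alpha\big).$$
Take $\varepsilon$ small and $L$ minimal with $(1-\varepsilon)y_0L^d\ge y$. ∎

**Proof that $\log\mathbb P(\overline R_n\le-\zeta)\ge-(1+o(1))J_n(\zeta)$.** The range is subadditive, and $\mathbb ER_n\ge\gamma t+\mathbb ER_{n-t}$. Hence, for every $y$ and $t\le n$,
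$$\mathbb P(\overline R_n\le-\zeta)\ge\mathbb P(R_t\le\gamma t-y)\ \mathbb P(\overline R_{n-t}\le y-\zeta).\tag{11}$$
Let $y_n$ attain the minimum in (4). Passing to subsequences, assume $y_n/\zeta\to p\in[0,1]$.

If $p=0$, Proposition 5 suffices. If $0<p<1$, use (11) with $y=y_n$ and Propositions 5 and 6, noting that $t=O(\zeta)=o(n)$. If $p=1$, use (11) and Proposition 6 with $y=(1+\varepsilon)\zeta$. The second factor then tends to one by Chebyshev's inequality, and we let $\varepsilon\to0$. ∎

## 4. Epochs and cells

From now on,
$$N=\zeta^{1/d},\quad b=\zeta^\alpha=N^{d-2},\quad\lambda=\min(\zeta/n,N^{-2}),\quad h=\frac{N^2}{\log^4n},\quad Q=\lceil\sqrt N\rceil.$$
This $\lambda$ is admissible in Section 2. We have
$$N\ge n^{1/(2d)},\qquad b\ge N^2,\qquad\zeta=N^2b,\qquad M\le2\zeta/N,\qquad J_n(\zeta)\asymp\lambda\zeta\le b.\tag{12}$$

Let $\Lambda=[-n',n')^d\cap\mathbb Z^d$, where $n'$ is the power of two in $(n,2n]$. A *cube* means a dyadic subcube of $\Lambda$, and $r_B$ is the side of the cube $B$. There are $O(n^d)$ cubes, of $O(\log n)$ different sizes.

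Call $B$ *heavy* for $A\subset\Lambda$ if $|A\cap B|>hr_B^{d-2}$. This forces $r_B>\sqrt h$. Call $A$ *sparse* if no cube is heavy for it. Summing the Green function over dyadic annuli shows that
$$A\text{ sparse}\quad\Longrightarrow\quad\sup_xG\mathbf 1_A(x)\le\theta:=C_0h\log n.\tag{13}$$

**Cells.** The cells are the maximal cubes that contain no cube heavy for $\mathcal R[0,n]$. In particular, a cell is not itself heavy. The cells form a partition $\mathcal P$ of $\Lambda$. For $x$ in a cell $B$, put
$$a(x)=\frac{|\mathcal R[0,n]\cap B|}{|B|}\le\frac h{r_B^2}.\tag{14}$$
Set $a=0$ off $\Lambda$, and extend $a$ to $\mathbb R^d$ by $a(x)=a(\lfloor x\rfloor)$.

**Epochs.** Put $\tau_0=0$. Let $\tau_j$ be the first multiple $t$ of $m$ in $(\tau_{j-1},n)$ for which $\mathcal R[\tau_{j-1},t]$ is not sparse. If there is none, put $\tau_j=n$ and $k=j$, and stop. Define
$$E_j=\mathcal R[\tau_{j-1},\tau_j],\qquad\Gamma_j=E_1\cup\dots\cup E_j,\qquad\Gamma_0=\varnothing,$$
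$$D'=\sum_{j=1}^k|E_j|-R_n=\sum_{j=1}^k|E_j\cap\Gamma_{j-1}|.$$

**Proposition 7.** *The event $\mathcal G=\{k\le Q,\ |\mathcal P|\le N,\ D\le D'+\zeta/\log n\}$ satisfies $b^{-1}\log\mathbb P(\mathcal G^c)\to-\infty$.*

*Proof.* Suppose $G\mathbf 1_A\le\vartheta$ everywhere. Then $u=1+G\mathbf 1_A/\vartheta$ takes values in $[1,2]$, and $Pu=u-\mathbf 1_A/\vartheta\le ue^{-\mathbf 1_A/(2\vartheta)}$. Hence
$$u(S_t)\exp\Big(\frac1{2\vartheta}\sum_{s<t}\mathbf 1_A(S_s)\Big)\quad\text{is a supermartingale.}\tag{15}$$
We may always take $\vartheta=C|A|^{2/d}$. Thus, for every starting point $x$,
$$\mathbb P_x(|\mathcal R[0,\infty)\cap A|\ge s)\le2\exp(-cs|A|^{-2/d}).\tag{16}$$

*Number of epochs.* Put $b'=h^{d/2-1}=b/(\log n)^{2d-4}$. Since $d\ge4$, we have $hr^{d-4}\ge b'$ whenever $r>\sqrt h$. By (16) and a union bound over cubes, the conditional probability of $\{\tau_j<n\}$, given the path up to $\tau_{j-1}$, is at most $Cn^de^{-cb'}$. So $\mathbb P(k>Q)\le e^{-c'Qb'}$, and $Qb'/b\to\infty$.

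*Number of cells.* Apply (16) to unions of $Q$ cubes of the same side. The probability that $Q$ cubes of some common side are heavy for $\mathcal R[0,n]$ is at most
$$(Cn^d)^Q\exp(-cQ^{1-2/d}b').$$
Here $Q\log n=o(b)$ and $Q^{1-2/d}b'/b\to\infty$. Outside this event, at most $CQ\log^2n$ cubes contain a heavy cube. Every cell other than $\Lambda$ is a child of such a cube, so $|\mathcal P|\le CQ\log^2n\le N$.

*Intersections within epochs.* For $i<M$, take $j$ with $\tau_{j-1}\le t_i<\tau_j$ and set $A_i=\mathcal R[\tau_{j-1},t_i]$. Put $A_M=\varnothing$. The set $A_i$ is determined at time $t_i$. It is sparse because $t_i$ is a multiple of $m$. Also $A_{i+1}\subset A_i\cup W_i$. Put
$$Z_i=\sum_{t_i\le t<t_{i+1}}\mathbf 1_{A_i}(S_t),\qquad Y_i=\min\{\theta,\ G\mathbf 1_{W_i}(S_{t_{i+1}})\}.$$
Cutting the blocks further at the times $\tau_j$ can only increase the sum of the sizes of their ranges. Inclusion–exclusion within each epoch then gives
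$$D\le D'+M+\sum_{i<M}Z_i.\tag{17}$$

Let $u_i=1+G\mathbf 1_{A_i}/\theta$. By (13), $1\le u_i\le2$, and therefore
$$u_{i+1}(S_{t_{i+1}})\le u_i(S_{t_{i+1}})+Y_i/\theta\le u_i(S_{t_{i+1}})e^{Y_i/\theta}.$$
Together with (15), this shows that $u_i(S_{t_i})\exp\sum_{l<i}\big(\frac{Z_l}{2\theta}-\frac{Y_l}\theta\big)$ is a supermartingale. Hence
$$\mathbb E\exp\sum_{i<M}\Big(\frac{Z_i}{2\theta}-\frac{Y_i}\theta\Big)\le2.$$
The $Y_i$ are independent and lie in $[0,\theta]$. Their means satisfy
$$\mathbb EY_i\le\sum_{s\le T}\sum_{t\ge s}\mathbb P(S_t=0)\le C\log n.$$
Thus $\mathbb E\exp(\sum_iY_i/\theta)\le\exp(CM\log n/\theta)$. By Cauchy–Schwarz, $\mathbb E\exp(\sum_iZ_i/(4\theta))\le2\exp(CM\log n/\theta)$. Markov's inequality and (12) give
$$\mathbb P\Big(\sum_iZ_i>\frac\zeta{2\log n}\Big)\le2\exp\Big(-\frac\zeta{8\theta\log n}+\frac{CM\log n}\theta\Big)\le e^{-cb\log^2n}.$$
As $M\le\zeta/(2\log n)$, (17) completes the proof. ∎

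## 5. The cost of the epochs

Fix $\delta>0$ and put $\beta=1/((1+\delta)\gamma)$. Take the odd integer $m$ so large that $\beta\,\mathbb ER_m<m$.

**Lemma 8.** *There is $v=v(m,\delta)>0$ with the following property. Suppose $|\mu|\le v$, and suppose $V:\mathbb Z^d\to[0,v]$ satisfies $\langle V,f^2\rangle\le\beta\mathcal E(f)$ for all $f\in\ell^2(\mathbb Z^d)$. Then, for all $x$ and all $n\ge m$,*
$$\mathbb E_x^\mu\exp\sum_{z\in\mathcal R[0,n]}V(z)\le(4n+1)^{d/2}.$$

*Proof.* Let $X=\sum_{z\in\mathcal R[0,m]}V(z)$ and $\mathsf K(x,y)=\mathbb E^\mu_x[e^X;S_m=y]$. This kernel is symmetric, by path reversal. Put $\mathcal E_m(f)=\langle f,(1-P^m)f\rangle$. The density of one tilted piece lies in $[e^{-mv},e^{mv}]$, and $0\le X\le(m+1)v$. Therefore
$$\begin{aligned}\langle f,\mathsf Kf\rangle&=\sum_xf(x)^2\,\mathbb E_x^\mu e^X-\frac12\sum_{x,y}\mathsf K(x,y)(f(x)-f(y))^2\\&\le\|f\|_2^2+e^{(2m+1)v}\sum_xf(x)^2\,\mathbb E_xX-e^{-mv}\mathcal E_m(f).\end{aligned}\tag{18}$$

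Since $m$ is odd, $1-\hat p(\xi)^m\ge c|\xi|^2$ on $[-\pi,\pi]^d$. Also $1-\hat p^m\sim m(1-\hat p)$ near $0$. Given $\eta>0$, define $g$ by restricting the Fourier transform of $f$ to a sufficiently small ball about $0$. Then
$$m\mathcal E(g)\le(1+\eta)\mathcal E_m(f),\qquad\|f(\cdot-y)-g\|_2^2\le C_{m,\eta}\mathcal E_m(f)\quad(|y|\le m).$$
It follows that, for $|y|\le m$,
$$\langle V,f(\cdot-y)^2\rangle\le(1+\eta)\langle V,g^2\rangle+C'_{m,\eta}v\,\mathcal E_m(f)\le\Big(\frac{(1+\eta)^2\beta}m+C'_{m,\eta}v\Big)\mathcal E_m(f).$$
Now
$$\sum_xf(x)^2\,\mathbb E_xX=\sum_y\mathbb P(y\in\mathcal R[0,m])\,\langle V,f(\cdot-y)^2\rangle,$$
and the weights sum to $\mathbb ER_m<m/\beta$. Choosing first $\eta$ and then $v$ small, we get $\langle f,\mathsf Kf\rangle\le\|f\|_2^2$ from (18). Since $\mathsf K$ is symmetric with nonnegative entries, its operator norm is at most one.

The expectation in the statement is at most $(\mathsf K^{\lceil n/m\rceil}\mathbf 1_{x+[-2n,2n]^d})(x)$, which is at most $(4n+1)^{d/2}$. ∎

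For a finite indexed family $\mathcal A$ of disjoint finite sets, and $s\in\mathbb R^{\mathcal A}$, define
$$\mathcal I_{\mathcal A}(s)=\inf_{f\in\ell^2}\Big\{\beta\mathcal E(f)+v\sum_{A\in\mathcal A}\Big(s_A-\sum_{z\in A}f(z)^2\Big)_+\Big\}.\tag{19}$$

**Lemma 9.** *For $|\mu|\le v$, $n\ge m$ and every $x$,*
$$\mathbb P_x^\mu\big(|\mathcal R[0,n]\cap A|\ge s_A\text{ for all }A\in\mathcal A\big)\le(4n+1)^{d/2}e^{-\mathcal I_{\mathcal A}(s)}.$$

*Proof.* The function $\mathcal I_{\mathcal A}$ is finite and positively homogeneous. It is subadditive, because the Euclidean triangle inequality gives
$$\mathcal E\Big(\sqrt{f_1^2+f_2^2}\Big)\le\mathcal E(f_1)+\mathcal E(f_2).\tag{20}$$
By Hahn–Banach there is $w\in\mathbb R^{\mathcal A}$ with $w\cdot s=\mathcal I_{\mathcal A}(s)$ and $w\cdot s'\le\mathcal I_{\mathcal A}(s')$ for all $s'$. Testing with plus and minus the coordinate vectors gives $0\le w_A\le v$. Testing with $s'_A=\sum_{z\in A}f(z)^2$ shows that $V=\sum_Aw_A\mathbf 1_A$ satisfies the hypothesis of Lemma 8. Apply that lemma and Markov's inequality. ∎

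Let $\mathcal A_j$ consist of the sets $B\cap\Gamma_{j-1}$ and $B\setminus\Gamma_{j-1}$, for $B\in\mathcal P$. Define the *cost* of the path as
$$I=\sum_{j=1}^kI_j,\qquad I_j=\mathcal I_{\mathcal A_j}\big((|E_j\cap A|)_{A\in\mathcal A_j}\big).$$

**Proposition 10.** *Uniformly in $|\mu|\le v$, we have $\mathbb E^\mu[e^I;\mathcal G]\le e^{o(b)}$.*

*Proof.* Fix a deterministic partition $\mathcal P'$ of $\Lambda$ into at most $N$ cubes. Define $I'_j$ as above with $\mathcal P'$ in place of $\mathcal P$, and put $I'_j=0$ for $j>k$.

Condition on the path up to $\tau_{j-1}<n$. The family of sets used in $I'_j$ is then known. Since $\tau_{j-1}$ is a multiple of $m$, the future has law $\mathbb P^\mu_{S_{\tau_{j-1}}}$. The vector $(|E_j\cap A|)_A$ takes at most $(n+2)^{2N}$ values, and $E_j$ lies in the range of the next $n$ steps. By Lemma 9, the conditional expectation of $e^{I'_j}$ is at most $(n+2)^{2N}(4n+1)^{d/2}$.

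Consequently $\mathbb E^\mu\exp\sum_{j\le Q}I_j'\le n^{CNQ}$. Sum over the at most $n^{CN}$ choices of $\mathcal P'$, and note that $NQ\log n=o(N^2)=o(b)$. ∎

## 6. From the cost to a profile

This section is deterministic. For a cube $B$, let $f_B$ be the average of $f$ on $B$. Let $\mathcal E_B(f)$ be the part of $\mathcal E(f)$ coming from edges inside $B$. We use the Poincaré inequality
$$\sum_{x\in B}(f(x)-f_B)^2\le Cr_B^2\,\mathcal E_B(f).\tag{21}$$

**Lemma 11.** *For every cell $B$ and every $f$,*
$$\sum_{x\in\mathcal R[0,n]\cap B}(f(x)-f_B)^2\le Ch\log^2n\ \mathcal E_B(f).$$

*Proof.* For a cube $B'\subsetneq B$ with parent $B''$, Jensen's inequality and (21) give $(f_{B'}-f_{B''})^2\le Cr_{B'}^{2-d}\mathcal E_{B''}(f)$. Telescoping from $\{x\}$ to $B$ and using Cauchy–Schwarz,
$$(f(x)-f_B)^2\le C\log n\sum_{B':\,x\in B'\subsetneq B}r_{B'}^{2-d}\,\mathcal E_{B''}(f).$$
Sum over $x\in\mathcal R[0,n]\cap B$. Each $B'$ contains at most $hr_{B'}^{d-2}$ such points, and each edge lies in $O(\log n)$ cubes. ∎

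For $0\le a\le1$, put $H(a)=\int_0^a\frac{a-s}{1-s}\,ds=a+(1-a)\log(1-a)$. For $u\ge0$, the function $a\mapsto au-H(a)$ has second derivative at most $-1$. Its maximum is $F(u)$, attained at $a=1-e^{-u}$. Hence
$$au-H(a)\le F(u)-\tfrac12\big(a-(1-e^{-u})\big)^2.\tag{22}$$

**Lemma 12.** *Let $0=a_0\le\dots\le a_k=a\le1$ and $u_j,e_j\ge0$. If $a_j-a_{j-1}\le(1-a_{j-1})u_j+e_j$ for all $j$, then*
$$\sum_ja_{j-1}u_j\le a\sum_ju_j-H(a)+a\sum_je_j.$$

*Proof.* The function $s\mapsto(a-s)/(1-s)$ is nonincreasing and at most $a$ on $[0,a)$. So if $a_{j-1}<1$,
$$(a-a_{j-1})u_j\ge\frac{a-a_{j-1}}{1-a_{j-1}}(a_j-a_{j-1}-e_j)\ge\int_{a_{j-1}}^{a_j}\frac{a-s}{1-s}\,ds-ae_j.$$
If $a_{j-1}=1$, the inequality between the outer terms is trivial. Sum over $j$. ∎

**Proposition 13.** *Fix $A<\infty$. For every path in $\mathcal G\cap\{I\le Ab\}$ there is a nonnegative $\phi\in H^1(\mathbb R^d)$ such that*
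$$\|\nabla\phi\|_2^2\le2d\gamma(1+\delta)I+o(b),\tag{23}$$
$$D+\tfrac12\big\|a-(1-e^{-\phi^2})\big\|_2^2\le\int F(\phi^2)+o(\zeta).\tag{24}$$
*The error terms are uniform over these paths.*

*Proof.* Choose $f_j$ within $1/k$ of the infimum (19) defining $I_j$. Let $\omega_{j,B}$ be the sum of the two positive parts in (19) associated with the cell $B$. Then
$$\beta\sum_j\mathcal E(f_j)+v\sum_{j,B}\omega_{j,B}\le I+1=O(b).\tag{25}$$

Put $\eta=1/\log n$. Fix a cell $B$ and write
$$a_j=\frac{|\Gamma_j\cap B|}{|B|},\qquad u_j=(1+\eta)\big((f_j)_B\big)^2.$$
Thus $a_k$ is the value of $a$ on $B$. On $B$ we have $f_j^2\le u_j+(1+\eta^{-1})(f_j-(f_j)_B)^2$. Sum this over $B\cap\Gamma_{j-1}$ using Lemma 11, and over $B\setminus\Gamma_{j-1}$ using (21). This gives
$$|E_j\cap\Gamma_{j-1}\cap B|\le|B|a_{j-1}u_j+Ch\log^3n\ \mathcal E_B(f_j)+\omega_{j,B},$$
$$|B|(a_j-a_{j-1})\le|B|(1-a_{j-1})u_j+Cr_B^2\log n\ \mathcal E_B(f_j)+\omega_{j,B}.$$
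The second line is the hypothesis of Lemma 12. In the conclusion of that lemma the errors are multiplied by $a_k$, and $a_kr_B^2\le h$ by (14). Substituting in the first line,
$$\sum_j|E_j\cap\Gamma_{j-1}\cap B|\le|B|\Big(a_k\sum_ju_j-H(a_k)\Big)+Ch\log^3n\sum_j\mathcal E_B(f_j)+2\sum_j\omega_{j,B}.$$

Let $\psi=\big((1+\eta)\sum_jf_j^2\big)^{1/2}$. By Jensen's inequality, $|B|\sum_ju_j\le\sum_{x\in B}\psi(x)^2$. Now sum over the cells. By (25), the errors total $O(bN^2/\log n)=o(\zeta)$. Applying (22) at every site of $\mathbb Z^d$, and using $D\le D'+\zeta/\log n$, we get
$$D+\tfrac12\sum_x\big(a(x)-(1-e^{-\psi(x)^2})\big)^2\le\sum_xF(\psi(x)^2)+o(\zeta).\tag{26}$$

By (20) and (25), $\beta\mathcal E(\psi)\le(1+\eta)(I+1)$. Let $\phi$ be the multilinear interpolation of $\psi$. On each unit cube, $\partial_i\phi$ is a convex combination of the differences of $\psi$ along the edges in direction $i$. Jensen's inequality therefore gives $\|\nabla\phi\|_2^2\le2d\,\mathcal E(\psi)$, which proves (23). Also
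$$\|\phi-\psi(\lfloor\cdot\rfloor)\|_2^2\le C\mathcal E(\psi)=O(b)=o(\zeta).$$
The functions $t\mapsto\sqrt{F(t^2)}$ and $t\mapsto1-e^{-t^2}$ are Lipschitz, and $\int F(\phi^2)=O(\zeta)$ by (3). So both sums in (26) are $O(\zeta)$, and they differ by $o(\zeta)$ from the corresponding integrals of $\phi$. This proves (24). ∎

## 7. End of the proof of Theorem 1

Let $0\le y\le\zeta$. On $\mathcal G\cap\{D\ge y\}$ we have $(1+\delta)I\ge Ky^\alpha-o(b)$. This is trivial if $I>Kb$, and otherwise follows from (3), (23) and (24). By Proposition 10, uniformly in $|\mu|\le v$,
$$\mathbb P^\mu(\mathcal G,\ D\ge y)\le\exp\Big(-\frac{Ky^\alpha}{1+\delta}+o(b)\Big).\tag{27}$$

Take $1/\delta\ge3$ to be an integer and put $\zeta'=(1-2\delta)\zeta$. If $\overline R_n\le-\zeta$ and $|\overline\Delta|\le\delta\zeta$, then (6) gives $D-\overline U\ge(1-\delta)\zeta$. Let $y$ be the largest element of $\{0,\delta\zeta,2\delta\zeta,\dots,\zeta'\}$ not exceeding $D$. Then either $y=\zeta'$ or $-\overline U\ge\zeta'-y$.

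For each value of $y$, the probability that this happens together with $\mathcal G$ is at most
$$\exp\Big(-(1+o(1))\Big[\frac{(\zeta'-y)^2}{2\sigma_m^2n}+\frac{Ky^\alpha}{1+\delta}\Big]\Big).$$
For $y=0$ this follows from (9) alone, and for $y=\zeta'$ from (27) with $\mu=0$. For the other values, combine (9) and (27); the tilt in (9) tends to zero, so it is admissible. Whenever (27) is used we have $y\ge\delta\zeta$, so its error $o(b)$ is $o(y^\alpha)$.

Since $J_n(\zeta')\ge(1-2\delta)^2J_n(\zeta)$, we conclude that
$$\mathbb P(\overline R_n\le-\zeta)\le\mathbb P(\mathcal G^c)+\mathbb P(|\overline\Delta|>\delta\zeta)+\delta^{-1}e^{-(c_{m,\delta}+o(1))J_n(\zeta)},$$
where
$$c_{m,\delta}=(1-2\delta)^2\min\Big\{\frac{\sigma^2}{\sigma_m^2},\frac1{1+\delta}\Big\}.$$
For large $m$, the first two terms are at most $e^{-2J_n(\zeta)}$, by (12), Proposition 7 and Lemma 4(b). Also $J_n(\zeta)\to\infty$. Let $m\to\infty$, then $\delta\to0$. With Section 3 this proves (4), and (5) is part of Proposition 5. ∎

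## 8. Proof of Theorem 3

Here $\zeta^2/n\gg b$, $\lambda\zeta=b$, and $\mathbb P(\overline R_n\le-\zeta)=e^{-(K+o(1))b}$.

**Step 1: an almost optimal profile.** Fix $\delta$ and take $m$ large. Each of the events
$$\mathcal G^c,\qquad\{|\overline\Delta|>\delta\zeta\},\qquad\{|\overline U|>\delta\zeta\},\qquad\mathcal G\cap\{I>(1+\delta)Kb\}$$
has conditional probability tending to zero. This follows respectively from Proposition 7, Lemma 4(b), (9) and Proposition 10.

Outside these events, $D\ge(1-2\delta)\zeta$. Proposition 13 then gives $\phi\ge0$ satisfying (24) and $\|\nabla\phi\|_2^2\le((1+\delta)^2+o(1))\nu_db$. By (3), $\int F(\phi^2)\le((1+\delta)^{2/\alpha}+o(1))\zeta$.

The cells and the function $a$ do not depend on $\delta$ or $m$. A diagonal argument therefore gives events $\Omega_n$, of conditional probability tending to one, on which there is $\phi\ge0$ such that, with $\Phi_n=\phi(N\,\cdot)$,
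$$\|\nabla\Phi_n\|_2^2\to\nu_d,\qquad\int F(\Phi_n^2)\to1,\qquad\|a-(1-e^{-\phi^2})\|_2=o(\sqrt\zeta),\tag{28}$$
uniformly on $\Omega_n$. Since $(1-e^{-u})^2\le2F(u)$, we also have $\|a\|_2=O(\sqrt\zeta)$.

Choose any path from each $\Omega_n$. It suffices to show that every subsequence has a further subsequence along which the distance in Theorem 3 tends to zero.

**Step 2: from $a$ to the range.** Let $g$ be a test function for $\|\cdot\|_*$. For $r\ge N$ and $z\in\mathbb R^d$, put $g_r=g((\cdot-z)/r)$. For $0<\varepsilon<1$ we claim that
$$\Big|\sum_{x\in\mathcal R[0,n]}g_r(x)-\int ag_r\Big|\le C\varepsilon r^{d/2}\|a\|_2+C_\varepsilon hr^{d-2}.$$
The counting measure of the range and the measure $a\,dx$ give each cell the same mass. On a cell of side at most $\varepsilon r$, the function $g_r$ oscillates by at most $C\varepsilon$. Such cells meeting the support of $g_r$ have total mass at most $Cr^{d/2}\|a\|_2$. This gives the first term.

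Split the larger cells into cubes with side in $(\varepsilon r,2\varepsilon r]$. At most $C_\varepsilon$ of these meet the support. Each has mass at most $Chr^{d-2}$ for both measures, by the definition of a cell and (14). This proves the claim.

Since $h=o(N^2)$, the claim and (28) give, uniformly in $g$, $z$ and $r\ge N$,
$$\sum_{x\in\mathcal R[0,n]}g_r(x)-\int(1-e^{-\phi^2})g_r=o\big(r^{d/2}\sqrt\zeta+N^2r^{d-2}\big).\tag{29}$$

**Step 3: the case $d\ge5$.** We follow a standard compactness argument of Brezis and Lieb. It uses two facts.

* [Li] A sequence bounded in $H^1$ with $|\{|f_n|>\varepsilon\}|\ge c>0$ has a subsequence which, after translations, converges weakly to a nonzero limit.
* [BL] Suppose $j\in C^1$, $j(0)=0$ and $|j'(t)|\le C|t|^{p-1}$, with $p>1$. If $f_n$ is bounded in $L^p$ and $f_n\to f$ a.e., then $\int j(f_n)-\int j(f_n-f)\to\int j(f)$.

As $2<2^*<4$, we have $F(t^2)=o(|t|^{2^*})$ both at zero and at infinity. So (28) and Sobolev's inequality give $|\{\Phi_n>2\varepsilon\}|\ge c$ for some $\varepsilon,c>0$. Apply the first fact to $(\Phi_n-\varepsilon)_+$. After translations and extraction, $\Phi_n\to\Phi\ne0$, weakly in $\dot H^1$ and almost everywhere.

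Put $s=\int F(\Phi^2)\in(0,1]$. By (2) and the second fact, $\int F((\Phi_n-\Phi)^2)\to1-s$. Hence (3) gives
$$\nu_d=\|\nabla\Phi\|_2^2+\lim\|\nabla(\Phi_n-\Phi)\|_2^2\ge\nu_d\big(s^\alpha+(1-s)^\alpha\big).$$
Since $\alpha<1$, this forces $s=1$, $\Phi\in\Sigma$, and $\Phi_n\to\Phi$ in $\dot H^1$. Consequently
$$\|(e^{-\Phi_n^2}-e^{-\Phi^2})\,dx\|_*\le C\|\Phi_n-\Phi\|_{2^*}\to0.$$
Both $\Sigma$ and $\|\cdot\|_*$ are translation invariant. Thus (29) with $r=N$ proves (a).

**Step 4: the case $d=4$.** By (28), $F(u)\le u^2/2$ and the sharp Sobolev inequality, $\int\Phi_n^4\to2$. So $(\Phi_n)$ is a nonnegative optimising sequence for that inequality.

By Lions' theorem [Lio, Theorem I.1], such a sequence is relatively compact in $L^4$ up to translations and norm-preserving dilations. The nonnegative extremals are the multiples of $\Theta$, up to the same symmetries. Thus, along a subsequence, there are $\rho_n>0$ and $z_n$ with
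$$\Psi_n:=\rho_n\Phi_n(z_n+\rho_n\,\cdot)\to\Theta\quad\text{in }L^4.$$
We have $\int\rho_n^4F(\Psi_n^2/\rho_n^2)=\int F(\Phi_n^2)\to1$. As $0\le F'(u)\le u$, replacing $\Psi_n$ by $\Theta$ changes this integral by at most $\frac12\|\Psi_n^4-\Theta^4\|_1$, which tends to zero.

The ratio $F(u)/u^2=\int_0^1(1-s)e^{-su}ds$ decreases strictly from $1/2$. Hence $\int\rho^4F(\Theta^2/\rho^2)$ increases strictly to $1$ as $\rho\to\infty$. It follows that $\rho_n\to\infty$, and then
$$\rho_n^2\big(1-e^{-\Psi_n^2/\rho_n^2}\big)\to\Theta^2\quad\text{in }L^2.$$
Take $r=\rho_nN$ and $z=Nz_n$ in (29), and divide by $r^2\sqrt\zeta=r^2N^2$. This proves (b). ∎
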